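\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{fact}[lem]{Fact}
\newtheorem{disc}[lem]{Remark}
\newtheorem*{assumption*}{Assumption}
\newtheorem*{notation*}{Notation}

\newcommand{\bbn}{\mathbb{N}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\lcm}{\operatorname{lcm}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Short Proofs for Path Ideals of Weighted Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short, self-contained proofs of the theorems of Kubik and Sather-Wagstaff that decompose the weighted $r$-path ideal of a weighted graph and decide when it is Cohen-Macaulay for trees and, when $r=2$, for complete graphs. The argument for complete graphs extends to every $r$, which answers a question of those authors.
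\end{abstract}

\maketitle

\section*{Introduction}

\begin{assumption*}
In this paper, $G$ is a finite simple graph whose edges carry weights $\omega(e)\in\bbn=\{1,2,\ldots\}$, and $G_\omega$ denotes the resulting weighted graph. We identify its vertex set $V$ with the set of variables of $S=A[X_1,\ldots,X_n]$, where $A$ is a non-zero commutative ring. The integer $r\geq 1$ is fixed.
\end{assumption*}

Villarreal's edge ideal~\cite{Vil} was extended to longer paths by Conca and De Negri~\cite{CD}, and to weighted edges by Paulsen and Sather-Wagstaff~\cite{PS}. Kubik and Sather-Wagstaff~\cite{KS} combine the two extensions in the \emph{weighted $r$-path ideal}, which can be written as
$$I_r(G_\omega)=(m_p\mid \text{$p$ is a path of length $r$ in $G$})S,$$
where
$$m_p=\lcm\{(xy)^{\omega(xy)}\mid\text{$xy$ is an edge of $p$}\}.$$
Their main results are Theorems~\ref{A}, \ref{B}, and~\ref{C} below. We reprove all three, assuming only the textbook material listed in Fact~\ref{facts}.

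Section~\ref{s1} contains definitions and a test for membership in $I_r(G_\omega)$. Section~\ref{s2} contains a filtration lemma and the following decomposition; see Theorem~\ref{thmA}.

\begin{intthm}\label{A}
The ideal $I_r(G_\omega)$ is the intersection of the ideals $P_{(W,\sigma)}$ over all weighted $r$-path vertex covers $(W,\sigma)$ of $G_\omega$. The minimal covers give the same intersection, and give it irredundantly.
\end{intthm}

Trees are the subject of Section~\ref{s3}, where the next result appears as Theorem~\ref{thmB}. (A tree without $r$-paths has $I_r(G_\omega)=0$, so there is nothing to decide.)

\begin{intthm}\label{B}
Let $A$ be a field, and let $G$ be a tree containing an $r$-path. The following conditions are equivalent:
\begin{enumerate}[\rm(i)]
\item $I_r(G_\omega)$ is Cohen-Macaulay;
\item $I_r(G_\omega)$ is unmixed;
\item pruning $r$-pathless leaves from $G$ yields an $r$-path suspension of a tree $\Gamma$ with $\omega(v_iv_j)\leq\min\{\omega(v_iy_{i,1}),\omega(v_jy_{j,1})\}$ for all edges $v_iv_j$ of $\Gamma$.
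\end{enumerate}
\end{intthm}

The proof in~\cite{KS} polarizes four types of generators, and it imports the unweighted classification of Campos, Gunderson, Morey, Paulsen, and Polstra~\cite{CGMPP}. (Wei~\cite{Wei} later computed the type of these ideals.) We replace polarization by the filtration lemma. For the converse we keep the outline of~\cite[Theorem 3.8]{CGMPP}, but read off both the shape of the tree and the weight inequalities from four explicit monomials, so the unweighted classification is proved along the way.

Section~\ref{s4} treats the complete graph $K^n$. The next result is part of Theorem~\ref{thmC}.

\begin{intthm}\label{C}
Let $A$ be a field and $n\geq 3$. Then $I_2(K^n_\omega)$ is Cohen-Macaulay if and only if the weighted $2$-path ideal of each induced sub-$3$-clique is Cohen-Macaulay.
\end{intthm}

This has the longest proof in~\cite{KS}. One implication is obtained there by induction on $n$, with a change of weights and comparisons of colon ideals. The other goes through a study of sub-$4$-cliques and of the irreducible components of a sum of two ideals. Here the first implication comes from sorting the exponents of a monomial, and the second from localizing the single monomial $(xy)^{\omega(xy)}$, where $xy$ is the lightest edge of an offending triangle. Neither uses Theorem~\ref{A}.

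The paper~\cite{KS} closes by asking whether Theorem~\ref{C} persists for $r\geq 3$. Theorem~\ref{thmD} shows that it does; we know of no earlier answer.

\begin{intthm}\label{D}
Let $A$ be a field and $n>r$. Then $I_r(K^n_\omega)$ is Cohen-Macaulay if and only if the weighted $r$-path ideal of each induced sub-$(r+1)$-clique is Cohen-Macaulay.
\end{intthm}

\begin{notation*}
We write $I=I_r(G_\omega)$ and $R=S/I$, and we fix $N\in\bbn$ at least as large as every weight. For $U\subseteq V$, put $X_U=\prod_{x\in U}x$. The exponent of $x$ in a monomial $u$ is $\deg_xu$.
\end{notation*}

\section{Weighted Graphs, Monomials, and Covers}\label{s1}

This section translates between monomials and subgraphs.

\begin{defn}
An \emph{$r$-path} is a path with $r$ edges and $r+1$ distinct vertices. For a monomial $u$, let $G(u)$ be the subgraph of $G$ formed by the edges $xy$ such that $(xy)^{\omega(xy)}$ divides $u$.
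\end{defn}

\begin{lem}\label{member}
A monomial $u$ is in $I$ if and only if $G(u)$ contains an $r$-path.
\end{lem}

\begin{proof}
Being a least common multiple, $m_p$ divides $u$ exactly when every edge of $p$ is in $G(u)$.
\end{proof}

We use this lemma from now on without further mention.

\begin{ex}
The edges of $G(X_U^N)$ are those of the induced subgraph $G[U]$. Hence $X_U^N\in I$ if and only if $G[U]$ contains an $r$-path.
\end{ex}

The next notions are from~\cite{KS}.

\begin{defn}
For $W\subseteq V$ and $\sigma\colon W\to\bbn$, put $P_{(W,\sigma)}=(x^{\sigma(x)}\mid x\in W)S$. The pair $(W,\sigma)$ is a \emph{weighted $r$-path vertex cover}, or simply a \emph{cover}, if each $r$-path $p$ has a vertex $x\in W$ with $\sigma(x)\leq\deg_xm_p$. We write $(W',\sigma')\leq(W,\sigma)$ when $W'\subseteq W$ and $\sigma'\geq\sigma$ on $W'$, that is, when $P_{(W',\sigma')}\subseteq P_{(W,\sigma)}$. Minimality of covers refers to this order.
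\end{defn}

\section{Decompositions and Filtrations}\label{s2}

We first prove Theorem~\ref{A}, by the usual argument for decomposing a monomial ideal. Then we collect the algebra needed later.

\begin{thm}\label{thmA}
One has $I=\bigcap P_{(W,\sigma)}$, whether $(W,\sigma)$ runs over all covers or over the minimal ones. The latter intersection is irredundant.
\end{thm}

\begin{proof}
By definition, $(W,\sigma)$ is a cover exactly when $I\subseteq P_{(W,\sigma)}$. Let $u\notin I$ be a monomial. The monomials in $(x^{1+\deg_xu}\mid x\in V)S$ are those that do not divide $u$, so this ideal contains $I$ and omits $u$. This gives the first equality.

Deleting the vertices with $\sigma(x)>N$ from a cover leaves a cover, and only finitely many covers have $\sigma\leq N$. So minimal covers have $\sigma\leq N$, and every cover lies above a minimal one. This gives the second equality.

Finally, let $(W,\sigma)$ be minimal, and put $u=X_{V\ssm W}^N\prod_{x\in W}x^{\sigma(x)-1}\notin P_{(W,\sigma)}$. If $(W',\sigma')$ is minimal and $u\notin P_{(W',\sigma')}$, then $(W',\sigma')\leq(W,\sigma)$, so the two covers are equal. Hence $P_{(W,\sigma)}$ cannot be omitted.
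\end{proof}

\begin{disc}
The proof uses only that the $m_p$ are monomials with exponents at most $N$. After enlarging $N$, it therefore applies to the $f$-weighted ideals of~\cite{KS} as well.
\end{disc}

Over a field, a monomial ideal is \emph{unmixed} (m-unmixed in~\cite{KS}) if all its associated primes have the same height. See~\cite[Chapter 1]{HH}, \cite[Chapters 1 and 2]{BH}, and~\cite[Chapters 5 and 6]{BS} for the following.

\begin{fact}\label{facts}
Let $A$ be a field.
\begin{enumerate}[(a)]
\item\label{fa} The associated primes of $I$ are generated by variables, and if $I$ is Cohen-Macaulay then it is unmixed. For $u\notin I$, each minimal prime of $(I:u)$ is associated to $I$, since $S/(I:u)$ embeds in $R$.
\item\label{fb} By the Depth Lemma, a graded extension of two Cohen-Macaulay $S$-modules of dimension $d$ is Cohen-Macaulay of dimension $d$.
\item\label{fc} If $f_1,\ldots,f_s$ generate a proper ideal $\mathfrak a$ of height at least $2$ in a Cohen-Macaulay ring $C$, then $H^1_{\mathfrak a}(C)=0$. That is, any elements of $C_{f_1},\ldots,C_{f_s}$ that agree pairwise in the rings $C_{f_if_j}$ are the images of a single element of $C$.
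\end{enumerate}
\end{fact}

The next lemma is a form of the prime filtration method of Dress~\cite{Dr} and Herzog and Popescu~\cite{HP}; compare~\cite[Section 1]{HVZ}. A \emph{$d$-orthant} is a set of the form $\{wm\mid\text{$m$ is a monomial in the variables of $Z$}\}$, where $w$ is a monomial and $Z$ is a set of $d$ variables.

\begin{lem}\label{filt}
Let $A$ be a field and $J\subsetneq S$ a monomial ideal. Let $h$ be a map from the monomials of $S$ to $\mathbb R^k$ such that $h(u)\leq h(u')$ coordinatewise whenever $u$ divides $u'$. If the monomials outside $J$ form a union of finitely many fibers of $h$, each a $d$-orthant, then $S/J$ is Cohen-Macaulay.
\end{lem}

\begin{proof}
List these fibers as $O_1,\ldots,O_s$, in lexicographically increasing order of the value of $h$. As $h$ is monotone, the span $J_i$ of $J\cup O_i\cup\cdots\cup O_s$ is an ideal, and $S=J_1\supset\cdots\supset J_{s+1}=J$. If $O_i$ is given by $w$ and $Z$, then $J_i/J_{i+1}$ has basis $O_i$, so it is generated by $w$ and isomorphic to $S/(V\ssm Z)S$. This is a polynomial ring in $d$ variables. Now apply Fact~\ref{facts}\eqref{fb}.
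\end{proof}

\section{The Cohen-Macaulay Property for Weighted Trees}\label{s3}

\begin{assumption*}
In this section, the ring $A$ is a field.
\end{assumption*}

Our goal here is Theorem~\ref{B}. We begin with its terminology.

\begin{defn}
An \emph{$r$-pathless leaf} is a vertex of degree $1$ lying on no $r$-path. To \emph{prune} it is to delete it, which does not change the set of $r$-paths. The \emph{$r$-path suspension} of a graph $\Gamma$ with vertices $v_1,\ldots,v_g$ is formed by attaching to each $v_i$ a new $r$-path $p_i=v_iy_{i,1}\ldots y_{i,r}$. We set $y_{i,0}=v_i$.
\end{defn}

The following proof rests on the observation, used in~\cite{CGMPP,KS}, that $r$-paths meet each $p_i$ in an initial segment.

\begin{prop}\label{susp}
Condition {\rm(iii)} of Theorem~\ref{B} implies that $I$ is Cohen-Macaulay.
\end{prop}

\begin{proof}
Write $m_{p_i}$ as a word, with all copies of $y_{i,0}$ first, then all copies of $y_{i,1}$, and so on. An $r$-path $p$ that meets $p_i$ does so in a segment $y_{i,0}\ldots y_{i,k}$. The variables $y_{i,j}$ with $j<k$ have the same exponent in $m_p$ as in $m_{p_i}$, and the exponent of $y_{i,k}$ in $m_p$ is at most that in $m_{p_i}$. (For $y_{i,0}$ this uses the weight inequalities.) So each $m_p$ is a product of possibly empty prefixes, one from each word $m_{p_i}$.

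For a monomial $u$, let $w_i$ be the longest prefix of $m_{p_i}$ dividing $u$, and put $h(u)=(\deg w_1,\ldots,\deg w_g)$. Then $h$ is monotone, it takes finitely many values, and $h(u)$ determines whether $u\in I$. If $u\notin I$, then each $w_i$ is a proper prefix, followed by some letter $z_i$. The fiber through $u$ consists of the products of $w_1\cdots w_g$ with the monomials not involving $z_1,\ldots,z_g$. This is an $(n-g)$-orthant, so Lemma~\ref{filt} applies.
\end{proof}

\begin{thm}\label{thmB}
If $G$ is a tree containing an $r$-path, then conditions {\rm(i)--(iii)} of Theorem~\ref{B} are equivalent. In {\rm(iii)}, one may prune until no $r$-pathless leaf is left.
\end{thm}

\begin{proof}
By Proposition~\ref{susp} and Fact~\ref{facts}\eqref{fa}, it remains to deduce (iii) from (ii). Assume that $I$ is unmixed, and prune $G$ to a tree $H$ without $r$-pathless leaves.

We start with the standard greedy argument for subtrees of a tree. Root $G$, and call the vertex of a path nearest the root its top. Choose an $r$-path $p_1$ whose top $t_1$ is farthest from the root. Every $r$-path meeting $p_1$ passes through $t_1$ on the way to its own top. Discard the paths meeting $p_1$ and repeat with those that remain. This produces disjoint $r$-paths $p_1,\ldots,p_g$ with $I\subseteq(t_1,\ldots,t_g)S$. Every prime containing $I$ contains a vertex of each $p_i$. So $I$ has height $g$, and each associated prime is generated by exactly one vertex from each $p_i$.

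Say that a monomial $u\notin I$ \emph{forces} a vertex $x$ if $ux^N\in I$. A minimal prime of $(I:u)$ contains every vertex that $u$ forces, so Fact~\ref{facts}\eqref{fa} gives the following.
\begin{equation}\tag{$*$}\label{star}
\text{The vertices forced by $u$ lie on $p_1,\ldots,p_g$, at most one on each.}
\end{equation}
We apply this four times.

Claim 1: the $p_i$ partition the vertices of $H$. A vertex $x$ on an $r$-path $p$ is forced by $X_{p\ssm\{x\}}^N$, so it lies on some $p_i$. Suppose that a vertex $x$ of $H$ is on no $r$-path. It is not a leaf, so $H-x$ has at least two components. Each contains a leaf of $H$, hence an $r$-path. Walking from $x$ to such a path and then to its farther end takes more than $r/2$ steps. Joining two such walks puts $x$ on an $r$-path, a contradiction.

Call an edge of $H$ a \emph{link} if it is not an edge of any $p_i$. As $H$ is a tree, each link joins two different $p_i$.

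Claim 2: links meet the $p_i$ only at their ends. Let $xx'$ be a link with $x\in p_i$ and $x'\in p_j$. Let $s$ and $s'$ be the distances from $x$ and $x'$ to the nearer ends of their paths, say with $s\geq s'$, and suppose that $s\geq 1$. Let $y,z$ be the neighbors of $x$ on $p_i$. Since $r-s\leq r-s'$, there is a path $q=xx'\ldots$ of length $r-s$ that continues inside $p_j$. Put $U=(p_i\cup q)\ssm\{y,z\}$. The components of $G[U]$ are $q$ and proper subpaths of $p_i$, so $X_U^N\notin I$. Restoring either $y$ or $z$ prolongs $q$ by at least $s$ edges. Thus $X_U^N$ forces both $y$ and $z$, contrary to~\eqref{star}.

Claim 3: at most one end of each $p_i$ meets a link. Suppose that the ends $y,z$ of $p_i$ meet links $yy'$ and $zz'$. Then $y'y\ldots zz'$ is an induced path of length $r+2$. Let $U$ be its vertex set with $y$ and $z$ removed. Again $X_U^N\notin I$ forces both $y$ and $z$, contrary to~\eqref{star}.

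By these claims we can write $p_i=v_iy_{i,1}\ldots y_{i,r}$ so that $H$ is the $r$-path suspension of the tree $\Gamma=H[\{v_1,\ldots,v_g\}]$.

Claim 4: if $v_iv_j$ is an edge of $\Gamma$, then $\omega(v_iv_j)\leq a:=\omega(v_iy_{i,1})$. Suppose not, and put $u=v_i^a(v_jy_{i,1}\cdots y_{i,r-1})^N$. The edges of $G(u)$ are the $r-1$ edges of $v_iy_{i,1}\ldots y_{i,r-1}$, so $u\notin I$. Multiplying $u$ by $v_i^N$ extends this path to $v_j$, and multiplying by $y_{i,r}^N$ extends it to $y_{i,r}$. So $u$ forces both $v_i$ and $y_{i,r}$, contrary to~\eqref{star}.
\end{proof}

\section{The Cohen-Macaulay Property for Weighted Complete Graphs}\label{s4}

\begin{assumption*}
In this section, $A$ is a field and $G=K^n$ with $n>r$.
\end{assumption*}

Here we prove Theorems~\ref{C} and~\ref{D}. The radical of $I$ is generated by all square-free monomials of degree $r+1$, so $\dim R=r$.

\begin{defn}
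For a set $F$ of $r+1$ vertices, let $a_F$ be the least weight of an edge in $G[F]$. We call $F$ \emph{good} if $G[F]$ has an $r$-path all of whose edges have weight $a_F$. When $r=2$, this says that the least weight in the triangle $F$ occurs at least twice.
\end{defn}

\begin{prop}\label{good}
If every set of $r+1$ vertices is good, then $I$ is Cohen-Macaulay.
\end{prop}

\begin{proof}
The monomial $X_F^{a_F}$ divides $m_p$ for every $r$-path $p$ in $G[F]$, and equals $m_p$ for at least one. Hence $I=(X_F^{a_F}\mid |F|=r+1)S$.

Given a monomial $u$, give $X_i$ the \emph{score} $\deg_{X_i}u+i/(n+1)$; the fractions serve to break ties. Let $h(u)$ list the $n-r$ lowest scores in increasing order. Then $h$ is monotone. Prescribing $h(u)$ fixes $n-r$ variables and their exponents, and it imposes only a lower bound on each of the other $r$ exponents. So the non-empty fibers of $h$ are $r$-orthants.

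Now $X_F^{a_F}$ divides $u$ exactly when the lowest score in $F$ is at least $a_F$. As $|F|>r$, that score can be read from $h(u)$. Thus $h(u)$ determines whether $u\in I$. If $u\notin I$, then taking for $F$ the $r+1$ variables of highest score shows that all entries of $h(u)$ are below $N$. This leaves finitely many values, and Lemma~\ref{filt} applies.
\end{proof}

\begin{disc}
The proof shows that $(X_F^{a_F}\mid |F|=r+1)S$ is Cohen-Macaulay for arbitrary $a_F\in\bbn$. This is in~\cite{PS} for $r=1$, and it is the uniform case of a statement about matroids that Diem, Minh, and Vu make without proof in a remark in~\cite[Section~2]{DMV}. The converse below is a connectedness argument in the style of Hartshorne~\cite{Ha}, carried out in one multidegree of the \v{C}ech complex as in Takayama~\cite{Ta}.
\end{disc}

We can now prove Theorem~\ref{C}.

\begin{thm}\label{thmC}
For $r=2$, the following conditions are equivalent:
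\begin{enumerate}[\rm(i)]
\item $I$ is Cohen-Macaulay;
\item the weighted $2$-path ideal of each induced sub-$3$-clique is Cohen-Macaulay;
\item every triangle is good.
\end{enumerate}
\end{thm}

\begin{proof}
It suffices to prove (i)$\iff$(iii), since the case $n=3$ then gives (ii)$\iff$(iii). One implication is Proposition~\ref{good}.

For the other, suppose that $R$ is Cohen-Macaulay and that a triangle has $\omega(xy)<\min\{\omega(xz),\omega(yz)\}$. Put $u=(xy)^{\omega(xy)}$. For each vertex $t\neq x,y$, the paths $txy$ and $tyx$ show that $u=0$ in $R_{xt}$ and in $R_{yt}$. Since $\dim R=2$, Fact~\ref{facts}\eqref{fc} applied to the variables gives an element of $R$ that equals $u$ in $R_x$ and $R_y$, and equals $0$ in every other $R_t$. Its component in the multidegree of $u$ has the same properties, and it has the form $cu$ with $c\in A$.

For every $k\geq 0$, the only edge of $G(ux^k)$ or of $G(uz^k)$ is $xy$. So $u\neq0$ in $R_x$, which gives $c=1$, and $u\neq 0$ in $R_z$, which gives $c=0$. This is a contradiction.
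\end{proof}

This completes the proofs of the results of~\cite{KS}. For Theorem~\ref{D}, we run the last argument after inverting some variables.

\begin{thm}\label{thmD}
For every $r<n$, the following conditions are equivalent:
\begin{enumerate}[\rm(i)]
\item $I$ is Cohen-Macaulay;
\item the weighted $r$-path ideal of each induced sub-$(r+1)$-clique is Cohen-Macaulay;
\item every set of $r+1$ vertices is good.
\end{enumerate}
\end{thm}

\begin{proof}
As before, only (i)$\implies$(iii) needs proof. Suppose that $R$ is Cohen-Macaulay and that $F$ is not good; in particular, $r\geq 2$. Let $L$ be the graph with vertex set $F$ formed by the edges of weight $a_F$. If $L$ is disconnected, let $Q$ be the vertex set of a component that has an edge. Otherwise, obtain $Q$ from $F$ by removing a leaf of a spanning tree of $L$. In both cases $L[Q]$ is connected and $2\leq|Q|\leq r$. Choose $z\in F\ssm Q$, and put
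$$T=F\ssm(Q\cup\{z\}),\qquad C=R_{X_T},\qquad u=X_Q^{a_F}.$$
For $x\in Q$ we have $u\neq 0$ in $C_x$, because $|Q\cup T|=r$. We also have $u\neq 0$ in $C_z$. Indeed, for $k\geq N$ the graph $G(uX_{F\ssm Q}^k)$ lies in $G[F]$, and it either has no edge leaving $Q$ or equals $L$. So it has no $r$-path.

We claim that $u=0$ in $C_{xt}$ for all $x\in Q$ and $t\in V\ssm(Q\cup T)$. If not, some minimal prime of $(I:u)$ omits $X_Txt$. By Fact~\ref{facts}\eqref{fa}, this prime is $(V\ssm B)S$ for a set $B\supseteq T\cup\{x,t\}$ with $|B|=r$. It follows that $uX_B^N\notin I$. The set $B$ meets $Q$, but it does not contain $Q$, as $|Q\cup T\cup\{t\}|=r+1$. So an edge of $L[Q]$ leaves $B$. This edge and the clique on $B$ yield an $r$-path in $G(uX_B^N)$, a contradiction.

The ring $C$ is Cohen-Macaulay. Its prime ideal $(V\ssm T)C$ has height at least $|Q|\geq2$, since $I\subseteq(V\ssm(Q\cup T))S$. By the claim and Fact~\ref{facts}\eqref{fc}, some element of $C$ equals $u$ in $C_x$ for all $x\in Q$, and equals $0$ in $C_t$ for all $t\in V\ssm(Q\cup T)$. Its component in the multidegree of $u$ is $cu$ with $c\in A$. Then $C_x$ gives $c=1$ and $C_z$ gives $c=0$, a contradiction.
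\end{proof}

\end{document}
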